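\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setlist[enumerate]{label={(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\fin}{W^{\mathrm{fin}}}

\begin{document}

\title{Abelian $p$-groups and the generalized core class property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized core class property of reduced abelian $p$-groups is not a theorem of ZFC. Consistently, there is a separable $p$-group of cardinality $\aleph_1$ which is not $p^{\omega+n}$-projective for any $n$, while all its $p^{\omega+n}$-projective subgroups are $p^{\omega+1}$-projective. Moreover, we show in ZFC that the property holds for all reduced $p$-groups of cardinality less than the bounding number. Hence its validity for groups of cardinality $\aleph_1$ is independent of ZFC.
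\end{abstract}

\maketitle

\section{Introduction}

By a classic theorem of Kulikov, subgroups of direct sums of cyclic groups (\emph{$\Sigma$-cyclic} groups, for short) are again $\Sigma$-cyclic. Separable abelian $p$-groups in general admit no such structure theory. It is therefore natural to ask whether the failure of a group to be $\Sigma$-cyclic is always witnessed by a subgroup of a simple kind.

An abelian $p$-group $G$ is \emph{$p^{\omega+n}$-projective}, if $G/P$ is $\Sigma$-cyclic for some subgroup $P$ with $p^nP=0$. These groups go back to Nunke \cite{N}, and they form a hierarchy which starts, for $n=0$, with the $\Sigma$-cyclic groups. A $p^{\omega+n+1}$-projective group is \emph{proper} if it is not $p^{\omega+n}$-projective. The proper $p^{\omega+1}$-projective groups form the \emph{core class} of Benabdallah, Irwin and Rafiq \cite{BIR}: each reduced $p$-group which is not $\Sigma$-cyclic contains one of them.

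\medskip
A reduced $p$-group $G$ has the \emph{generalized core class property} (GCCP) provided that the same holds at every level. That is, for each $n<\omega$, either $G$ is $p^{\omega+n}$-projective, or it contains a proper $p^{\omega+n+1}$-projective subgroup. The problem of whether all reduced $p$-groups have this property was studied by Cutler, Irwin and Snabb \cite{CIS}, and later by Keef \cite{K1,K2}. It was verified for particular classes of groups, such as those that are not fully starred and those with large $\Sigma$-cyclic summands. To our knowledge, the general case has remained open, and no counterexample was known in any model of ZFC.

\medskip
Our first main result, Theorem \ref{positive}, says that GCCP holds for all reduced $p$-groups of cardinality less than the bounding number $\mathfrak b$. Our second, and principal, result is Theorem \ref{negative}. It shows that, in a ccc forcing extension, GCCP fails for a separable group of cardinality $\aleph_1$, at all levels $n\geq1$ simultaneously. So the problem has no positive solution in ZFC. Since $\mathfrak b>\aleph_1$ under Martin's Axiom with $2^{\aleph_0}>\aleph_1$, \emph{the statement that all reduced $p$-groups of cardinality $\aleph_1$ have GCCP is independent of ZFC}. We do not decide whether a counterexample of some other cardinality exists in ZFC.

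\medskip
No results of \cite{BIR,CIS,K1,K2} are used in the proofs, but we claim no novelty for the elementary Lemmas \ref{criterion} and \ref{room}. The use of $\mathfrak b$ in Section \ref{small} parallels its use for barrelled spaces by Saxon and S\'anchez Ruiz \cite{SS}. Condition (T) in Section \ref{example} is a form of Megibben's thickness \cite{M}. The posets of Section \ref{forcing} are variants of the finite-condition forcings that originate in Shelah's work on the Whitehead problem \cite{S}, see also \cite{EM}.

\section{Preliminaries}

\subsection{Primary groups}

All groups are abelian $p$-groups for a fixed prime $p$. We put $A[p^n]=\{a\in A\mid p^na=0\}$, and call $A$ \emph{separable} if $\bigcap_kp^kA=0$. We will use the following standard facts, see \cite[\S\S17, 18, 28, 35]{F}.

\begin{itemize}
\item[(F1)] (Kulikov's criterion) $A$ is $\Sigma$-cyclic, iff $A[p]$ is the union of an ascending sequence of subgroups $S_j$ with $S_j\cap p^jA=0$. In particular, subgroups of $\Sigma$-cyclic groups and countable separable groups are $\Sigma$-cyclic, and $A$ is $\Sigma$-cyclic whenever some $p^kA$ is.
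\item[(F2)] A pure subgroup with a $\Sigma$-cyclic quotient is a direct summand.
\item[(F3)] If $\kappa=\min_k|p^kA|$ is infinite and $A$ is reduced, then $A$ has a basic subgroup $B$ such that the divisible group $A/B$ has rank $\kappa$.
\end{itemize}

By (F1), $A$ is $p^{\omega+n}$-projective whenever some $p^kA$ is.

\begin{lemma}\label{chain}
Let a separable group $A$ be the union of a continuous chain $(A_\alpha\mid\alpha<\omega_1)$ of countable subgroups such that all the groups $A/A_\alpha$ are separable. Then $A$ is $\Sigma$-cyclic.
\end{lemma}

\begin{proof}
Passing to a club (a closed unbounded set of indices), we can assume that each $A_\alpha$ is pure in $A$. The groups $A_0$ and $A_{\alpha+1}/A_\alpha$ are countable and separable, so (F1) and (F2) apply.
\end{proof}

\subsection{Set theory}

The cardinal $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which is unbounded with respect to eventual domination. For forcing, Fodor's Lemma and the $\Delta$-system Lemma, we refer to \cite{Ku}. Stronger conditions are smaller.

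\section{Groups of cardinality less than $\mathfrak b$}\label{small}

In this section, we will prove

\begin{theorem}\label{positive}
Each reduced group of cardinality $<\mathfrak b$ has GCCP.
\end{theorem}

We start with a version of Kulikov's criterion.

\begin{lemma}\label{criterion}
If $G$ is $p^{\omega+n}$-projective, then $G$ is the union of an ascending sequence of subgroups $G^j$ with $p^n(G^j\cap p^jG)=0$. Conversely, if $G$ is the union of an ascending sequence of subgroups $G^j$ with $p^n(G^j\cap p^{k_j}G)=0$ for some $k_j<\omega$, then $G$ is $p^{\omega+n}$-projective.
\end{lemma}

\begin{proof}
If $p^nP=0$ and $G/P$ is decomposed into cyclic groups, let $G^j$ be the preimage of the sum of those of order $\leq p^j$. Then $G^j\cap p^jG\subseteq P$.

For the converse, we can assume that $G^0=0$ and $0=k_0<k_1<\cdots$. The canonical maps define a homomorphism from $G$ to the $\Sigma$-cyclic group $\bigoplus_jG/(G^j+p^{k_{j+1}}G)$. Let $g$ be in its kernel, and choose $a_j\in G^j$ with $g-a_j\in p^{k_{j+1}}G$. Then $a_0=0$ and $a_j-a_{j-1}\in G^j\cap p^{k_j}G$, so $p^na_j=0$ for all $j$. If $g\in G^j$, then also $g-a_j\in G^j\cap p^{k_j}G$. Hence $p^ng=0$.
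\end{proof}

\begin{lemma}\label{union}
Let $G$ be the union of an ascending sequence of pure $p^{\omega+n}$-projective subgroups $G_i$. If $|G|<\mathfrak b$, then $G$ is $p^{\omega+n}$-projective.
\end{lemma}

\begin{proof}
By Lemma \ref{criterion} and purity, $G_i$ is an ascending union of subgroups $G_i^m$ with $p^n(G_i^m\cap p^mG)=0$. Since $|G|<\mathfrak b$, there is $h\in\omega^\omega$ such that each $g\in G$ lies in $G_i^{h(i)}$ for almost all $i$. Now apply Lemma \ref{criterion} to $G^j=\bigcap_{i\geq j}G_i^{h(i)}$ and $k_j=h(j)$.
\end{proof}

\begin{lemma}\label{room}
Let $G$ be a group of infinite cardinality $\kappa$, and let $A$ be a subgroup which is not $p^{\omega+n}$-projective. Assume that $(p^kG)[p]$ meets $\kappa$ many cosets of $A$, for each $k$. Then $G$ has a proper $p^{\omega+n+1}$-projective subgroup.
\end{lemma}

\begin{proof}
Put $Q=A[p^{n+1}]$. List as $((a_i,k_i)\mid i<\kappa)$ all pairs $(a,k)$ with $k\geq1$ and $a\in Q\cap p^kA$. By recursion, choose $y_i\in G$ such that
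\[p^{k_i}y_i=a_i\quad\text{and}\quad p^{k_i-1}y_i\notin Q+\langle y_j\mid j<i\rangle.\]
This is possible, because the latter group meets fewer than $\kappa$ cosets of $A$, while $p^{k_i-1}y_i$ can be changed by any element of $(p^{k_i-1}G)[p]$. Let $H=Q+\langle y_i\mid i<\kappa\rangle$. Then $H/Q=\bigoplus_i\langle y_i+Q\rangle$, so $H$ is $p^{\omega+n+1}$-projective. Moreover, $Q\cap p^kA\subseteq p^kH$ for all $k$.

Suppose that $H/P$ is $\Sigma$-cyclic where $p^nP=0$, and put $P'=P\cap Q$. The socle of $A/P'$ is contained in $Q/P'$, which embeds in $H/P$. If $x\in Q\cap(P'+p^kA)$, then $x\in P'+(Q\cap p^kA)\subseteq P+p^kH$. So the embedding does not decrease heights, and $A/P'$ is $\Sigma$-cyclic by (F1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $G$ be reduced, of cardinality $<\mathfrak b$, and not $p^{\omega+n}$-projective. Replacing $G$ by some $p^kG$, we can assume that all the groups $p^kG$ have the same cardinality $\kappa$. It is infinite, since $G$ is unbounded and reduced. By (F3), there is a basic subgroup $B$ with $G/B=\bigoplus_{i<\omega}D_i$, where each $D_i$ is divisible of rank $\kappa$. The preimages $G_i$ of $D_0\oplus\dots\oplus D_i$ are pure in $G$. By Lemma \ref{union}, one of them is not $p^{\omega+n}$-projective. By purity, each $(p^kG)[p]$ maps onto the socle of the divisible group $G/G_i$, so Lemma \ref{room} applies.
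\end{proof}

\begin{remark}
For $n=0$, Lemma \ref{union} holds with no restriction on $|G|$ by a theorem of Hill \cite{H}, and the proof above recovers the core class theorem. For $n\geq1$, the restriction cannot be removed in ZFC, see Remark \ref{last}.
\end{remark}

\section{A group without the generalized core class property}\label{example}

The rest of the paper is devoted to the following result.

\begin{theorem}\label{negative}
If ZFC is consistent, then so is ZFC together with the existence of a separable group $G$ of cardinality $\aleph_1$ such that
\begin{enumerate}
\item $G$ is not $p^{\omega+n}$-projective for any $n<\omega$, and
\item each subgroup of $G$ which is $p^{\omega+n}$-projective for some $n<\omega$ is $p^{\omega+1}$-projective.
\end{enumerate}
In particular, $G$ does not have GCCP.
\end{theorem}

We first isolate the properties needed for the socle of $G$. Let $F$ be the $\mathbb F_p$-vector space with basis $(e_\xi\mid\xi<\omega_1)$, and let $F_\alpha$ be the span of $\{e_\xi\mid\xi<\alpha\}$. For $a\in F$, $a_\xi$ denotes the coefficient of $e_\xi$, and $\supp a=\{\xi\mid a_\xi\neq0\}$.

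Let $W=F^\omega$. The subspaces $W_t=\{x\in W\mid x(k)=0\text{ for all }k<t\}$ define a linear topology on $W$. The space $\fin$ of all eventually zero sequences has the basis $(v_{\beta,k})$, where $v_{\beta,k}$ has $e_\beta$ in position $k$ and $0$ elsewhere. The \emph{$\alpha$-th column} of $x\in W$ is the sequence $(x(k)_\alpha\mid k<\omega)$, and $s_\alpha\in W$ is the constant sequence with value $e_\alpha$.

An \emph{array} is a family of vectors $A(\beta,k,\ell)\in F_{\beta+1}$, where $\beta<\omega_1$ and $k\leq\ell<\omega$. For $x\in W$, put
\[A_\ell(x)=\sum_{k\leq\ell}\sum_\beta x(k)_\beta\,A(\beta,k,\ell).\]
The maps $\varphi\colon W\to W$ of the form $\varphi(x)=(A_\ell(x)\mid\ell<\omega)$ will be called \emph{triangular}. They are linear, and they preserve all the subspaces $W_t$ and $F_\alpha^\omega$.

Given $u_\gamma\in F_\gamma^\omega$ for $0<\gamma<\omega_1$, let $V$ be the span of $\fin$ and all the $u_\gamma$, and put $V_t=V\cap W_t$. A linear map $\chi\colon V\to F$ is \emph{large} if $\chi(V_t)$ is uncountable for each $t$. The next result will be proved in Section \ref{forcing}.

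\begin{proposition}\label{model}
It is consistent relative to ZFC that there are $u_\gamma\in F_\gamma^\omega$ $(0<\gamma<\omega_1)$ with the following properties.
\begin{itemize}
\item[\rm(U)] If $\alpha<\omega_1$ and $x$ is a non-trivial linear combination of the $u_\gamma$ with $\gamma>\alpha$, then the $\alpha$-th column of $x$ is not eventually constant.
\item[\rm(S)] For each large $\chi\colon V\to F$, there is a triangular map $\varphi$ such that
\begin{itemize}
\item[\rm(S1)] $\varphi(\Ker\chi)\subseteq\fin$, and
\item[\rm(S2)] $\varphi(s_\alpha+v)\notin F_\alpha^\omega$ for all $0<\alpha<\omega_1$ and $v\in V$.
\end{itemize}
\item[\rm(T)] If $f_m\colon V\to\mathbb F_p$ $(m<\omega)$ are continuous linear functionals such that, for each $x\in V$, $f_m(x)=0$ for almost all $m$, then all the $f_m$ vanish on a common $V_t$.
\end{itemize}
\end{proposition}

Fix such a family. Let $B_k=\bigoplus_{\beta<\omega_1}\langle b_{\beta,k}\rangle$, where $b_{\beta,k}$ has order $p^{k+1}$. Let $B=\bigoplus_kB_k$, and let $\overline B$ be the torsion part of $\prod_kB_k$. We identify $\overline B[p]$ with $W$ so that $v_{\beta,k}=p^kb_{\beta,k}$. Then $W_t=W\cap p^t\overline B$. Choose $\tilde u_{\gamma,k}\in\bigoplus_{\beta<\gamma}\langle b_{\beta,k}\rangle$ such that $p^k\tilde u_{\gamma,k}$ is the $k$-th component of $u_\gamma$, and put
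\[w_{\gamma,j}=\sum_{k\geq j}p^{k-j}(\tilde u_{\gamma,k}+p\,b_{\gamma,k})\in\overline B.\]
Then $w_{\gamma,0}=u_\gamma$ and $pw_{\gamma,j+1}-w_{\gamma,j}\in B$. We define
\[G_\alpha=\langle b_{\beta,k},\,w_{\gamma,j}\mid\beta<\alpha,\ 0<\gamma<\alpha,\ j,k<\omega\rangle,\qquad G=\bigcup_{\alpha<\omega_1}G_\alpha.\]
By (U), the $u_\gamma$ are independent modulo $B$. So $G/B=\bigoplus_\gamma D_\gamma$, where $D_\gamma\cong\mathbb Z(p^\infty)$ is generated by the cosets of the $w_{\gamma,j}$. It follows that $G$ is a pure subgroup of $\overline B$ of cardinality $\aleph_1$, and that $(p^tG)[p]=V_t$.

\begin{lemma}\label{split}
Let $\varphi$ be a triangular map satisfying {\rm(S2)}, and let $H$ be a subgroup of $G$ with $\varphi(H[p])\subseteq\fin$. Then $H$ is $p^{\omega+1}$-projective.
\end{lemma}

\begin{proof}
Let $P=H\cap\Ker\varphi\subseteq H[p]$. We will show that $H/P$ is $\Sigma$-cyclic. For $0<\alpha<\omega_1$, let $\pi_\alpha$ be the projection of $\overline B$ which deletes the coordinates $b_{\beta,k}$ with $\beta<\alpha$, and let
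\[Y_\alpha=\{x\in\overline B\mid\pi_\alpha x\in W\text{ and }\varphi(\pi_\alpha x)\in F_\alpha^\omega\}.\]
This subgroup is closed in the $p$-adic topology of $\overline B$, and it contains $G_\alpha$. Since $\varphi$ preserves $F_\alpha^\omega$, an element $y\in W$ lies in $Y_\alpha$, iff $\varphi(y)\in F_\alpha^\omega$. In particular, $P\subseteq Y_\alpha$.

We claim that $G\cap Y_\alpha\subseteq G_\alpha+V$. Let $x\in G\cap Y_\alpha$. Subtracting an element of $G_\alpha$, we can assume that $x+B\in\bigoplus_{\gamma\geq\alpha}D_\gamma$. Suppose that $x+B$ has order greater than $p$. Then some multiple $x'$ of $x$ is congruent modulo $B$ to $\sum_{\gamma\geq\alpha}c_\gamma w_{\gamma,1}$, where not all the $c_\gamma$ are divisible by $p$. Since $\pi_\alpha(px')=0$, the $\alpha$-th column of $\sum_{\gamma>\alpha}c_\gamma u_\gamma$ is eventually zero. By (U), $p$ divides $c_\gamma$ for all $\gamma>\alpha$. So
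\[x'=b+c_\alpha w_{\alpha,1}+u,\qquad b\in B,\quad u\in V,\quad p\nmid c_\alpha.\]
Now $\pi_\alpha w_{\alpha,1}=s_\alpha-v_{\alpha,0}$ and $\pi_\alpha x'\in W$, whence $\pi_\alpha b\in\fin$. Thus $\pi_\alpha x'=\pi_\alpha(c_\alpha s_\alpha+v)$ for some $v\in V$. This gives $c_\alpha s_\alpha+v\in Y_\alpha$, contrary to (S2). Therefore $x=b+u$ with $b\in B$ and $u\in V$. Again $\pi_\alpha b\in\fin$, and $b-\pi_\alpha b\in G_\alpha$, which proves the claim.

The countable sets $G_\alpha$ and $\fin\cap F_\alpha^\omega$ form continuous chains. So for club many $\alpha$,
\begin{itemize}
\item[(a)] if $g\in G_\alpha$ and $g+V$ meets $H$, then it meets $H\cap G_\alpha$, and
\item[(b)] $\varphi(H[p])\cap F_\alpha^\omega\subseteq\varphi(H[p]\cap G_\alpha)$.
\end{itemize}
Take such an $\alpha$, and let $x\in H\cap Y_\alpha$. By the claim and (a), there is $h\in H\cap G_\alpha$ with $x-h\in H[p]$. As $x-h\in Y_\alpha$, (b) gives $x-h\in(H\cap G_\alpha)+P$. So $(H\cap G_\alpha)+P=H\cap Y_\alpha$ is closed in $H$. Since $P$ is closed in $H$ as well, Lemma \ref{chain} applies to $H/P$.
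\end{proof}

\begin{lemma}\label{thick}
Let $H$ be a subgroup of $G$, and put $U_k=(p^kH)[p]$. Assume that for each $k$, there is $t_k$ such that $(V_{t_k}+U_k)/U_k$ is countable. Then $H$ is not $p^{\omega+n}$-projective for any $n$.
\end{lemma}

\begin{proof}
Fix a countable subspace $Z$ of $V$ with $V_{t_k}\subseteq U_k+Z$ for all $k$. Notice that each $U_k$ is uncountable.

First, we show that if $\theta\colon p^kH\to C$ is a homomorphism to a $\Sigma$-cyclic group, then $\theta(U_t)$ is countable for some $t\geq k$. Write $C=C_0\oplus C_1$, where $C_0$ is countable and contains $\theta(Z\cap U_k)$. There is a linear map $\eta\colon V\to C_1[p]$ which vanishes on $Z$ and agrees on $U_k$ with the $C_1$-component of $\theta$. Then $\eta(V_{t_{k+j}})\subseteq p^jC_1$ for all $j$. Decompose $C_1$ into cyclic summands. The corresponding coordinates of $\eta$ are continuous functionals on $V$, and only finitely many of them are non-zero at any given point.

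If $\eta(V_t)\neq0$ for all $t$, then we can choose pairwise different coordinates $f_m$ with $f_m(V_m)\neq0$, because each single coordinate vanishes on some $V_t$. This contradicts (T). So $\eta(V_t)=0$ for some $t\geq k$. Since $U_t\subseteq V_t\cap U_k$, we get $\theta(U_t)\subseteq C_0$.

Now suppose that the lemma fails. Then there is a least $n$ for which some homomorphism $\theta\colon p^kH\to C$, with $k<\omega$ and $C$ $\Sigma$-cyclic, has $p^n\Ker\theta$ countable. Take $t$ and $C=C_0\oplus C_1$ as above. Since $U_t$ is uncountable, $n\geq1$. The $C_1$-component $\theta_1\colon p^tH\to C_1$ of $\theta$ vanishes on $U_t$. So $\theta_1(x)=\theta'(px)$ for a homomorphism $\theta'\colon p^{t+1}H\to C_1$. As $C_0$ is countable, so is $p^n\Ker\theta_1=p^{n-1}\Ker\theta'$. This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Part (i) is Lemma \ref{thick} for $H=G$. Let $H\subseteq G$ be $p^{\omega+n}$-projective. By Lemma \ref{thick}, there is $k$ such that every $V_t$ has uncountable image in $V/(p^kH)[p]$. Embedding this quotient in $F$, we obtain a large map $\chi$ with kernel $(p^kH)[p]$. By (S) and Lemma \ref{split}, $p^kH$ is $p^{\omega+1}$-projective, and hence so is $H$.
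\end{proof}

\section{The forcing construction}\label{forcing}

It remains to prove Proposition \ref{model}. We start with a model of GCH. Let $\mathbb Q_0$ be the poset of all finite partial functions $c\colon\omega_1\times\omega\to F$ with $c(\gamma,k)\in F_\gamma$. It is ccc, and it adds the sequences $u_\gamma=(c(\gamma,k)\mid k<\omega)$. They satisfy (U) by an obvious density argument.

Hence the vectors $v_{\beta,k}$ and $u_\gamma$ form a basis of $V$. We regard the elements of $V$ as formal linear combinations of these symbols, and so as objects of the ground model.

\subsection{The iteration}

Let $\chi\colon V\to F$ be a linear map in an extension containing the $u_\gamma$. If $d$ is an ordinal-valued function defined on $\supp\chi(x)$, we write $d[x]$ for its maximum on this set. If $\chi(x)=0$, we put $d[x]=0$.

\begin{definition}
The poset $\mathbb Q_\chi$ consists of all tuples $q=(I,N,A,X,d)$ such that
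\begin{itemize}
\item $I\subseteq\omega_1$ is finite, $N<\omega$, and $A$ is a partial array whose entries $A(\beta,k,\ell)\in F_{\beta+1}$ are defined for $\beta\in I$ and $k\leq\ell<N$;
\item $X\subseteq V$ is finite, and $\supp x(k)\subseteq I$ for all $x\in X$ and $k<N$;
\item $d$ is a finite partial function on $\omega_1$, $d(\nu)\leq\nu$ for all $\nu\in\dom d$, and $\supp\chi(x)\subseteq\dom d$ for all $x\in X$.
\end{itemize}
We let $q'\leq q$, iff $N\leq N'$, the other four components of $q'$ extend those of $q$, and
\begin{equation}\label{promise}
A'_\ell(x)\in F_{d[x]}\qquad\text{for all }x\in X\text{ and }N\leq\ell<N'.
\end{equation}
\end{definition}

Notice that \eqref{promise} is vacuous if $N'=N$, and that it holds if all the new entries are zero. So we can always enlarge $I$, $N$ and $X$. A generic filter therefore gives an array, and hence a triangular map $\varphi$. The condition $q$ forces that $\varphi(x)(\ell)\in F_{d[x]}$ for all $x\in X$ and $\ell\geq N$.

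\begin{lemma}\label{iterand}
$\mathbb Q_\chi$ is ccc, and the generic map $\varphi$ satisfies {\rm(S1)} and {\rm(S2)}.
\end{lemma}

\begin{proof}
Consider $\aleph_1$ conditions. We can assume that they have the same $N$, and that their sets $I\cup\dom d$ form a $\Delta$-system. There are only countably many possibilities for $A$ and $d$ on the root. So two of the conditions agree there, and their componentwise union extends both.

Condition (S1) holds because $F_0=0$. For (S2), let $q$, $\alpha$ and $v$ be given, and put $y=s_\alpha+v$. By (U), $y\notin V+F_\alpha^\omega$. The subspace $\langle X\rangle+F_\alpha^\omega$ is closed. So for some $\ell\geq N$, there is a functional $g$ on $W$ which vanishes on $\langle X\rangle+F_\alpha^\omega+W_{\ell+1}$ and has $g(y)=1$.

Let $N'=\ell+1$, and let $I'\supseteq I$ contain $\supp x(k)$ for all $x\in X\cup\{y\}$ and $k\leq\ell$. Put $A'(\beta,k,\ell)=g(v_{\beta,k})e_\alpha$, which is zero for $\beta<\alpha$, and let the other new entries be zero. This defines an extension of $q$ forcing $\varphi(y)(\ell)=e_\alpha$.
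\end{proof}

Let $\mathbb P$ be the finite support iteration of length $\omega_2$ which starts with $\mathbb Q_0$ and uses $\mathbb Q_{\chi_i}$ at each stage $i>0$. Here $\chi_i$ is a name for a large map. The poset $\mathbb P$ is ccc and its iterands have size $\aleph_1$. By the usual bookkeeping, we can arrange that each large map of the final model is one of the $\chi_i$. Then (U) and (S) hold in the final model. We denote by $\varphi_i$ the map added at stage $i$, and turn to (T).

\subsection{Amalgamation of conditions}

Call $r\in\mathbb P$ \emph{explicit} if there are a finite set $J(r)\subseteq\omega_1$ and $N_0<\omega$ such that
\begin{itemize}
\item $r(0)$ has domain $J(r)\times N_0$;
\item for each $i>0$ in the support of $r$, $r(i)$ is the canonical name of a tuple $(J(r),N_i,A_i,X_i,d_i)$ with $N_i\leq N_0$, and $r{\restriction}i$ decides $\chi_i(x)$ for all $x\in X_i$;
\item $J(r)$ contains the domains and ranges of the $d_i$, and all indices $\xi,\beta,\gamma$ of the symbols $e_\xi$, $v_{\beta,k}$, $u_\gamma$ that occur in these data, including the decided values $\chi_i(x)$.
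\end{itemize}
Explicit conditions are dense. Indeed, by induction on the maximum of the support, we can decide the finitely many coordinates and the values $\chi_i(x)$, and then fill in zeros. We will also use the following observation.
\begin{itemize}
\item[$(\dagger)$] An explicit $r$ can be extended, without changing any $N_i$, by adding to $J(r)$ an ordinal $\beta>\max J(r)$. The new entries $A_i(\beta,k,\ell)$ can be arbitrary vectors supported in $J(r)$.
\end{itemize}

Suppose that explicit conditions $r_\alpha$ with $\alpha\in J_\alpha:=J(r_\alpha)$ are given for all large $\alpha<\omega_1$. By Fodor's Lemma and the $\Delta$-system Lemma, there is an uncountable set $S$ on which they are \emph{uniform}, in the following sense.
\begin{itemize}
\item The set $J=J_\alpha\cap\alpha$ does not depend on $\alpha\in S$, and the supports of the $r_\alpha$ form a $\Delta$-system with root $R\cup\{0\}$, where $0\notin R$.
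\item If $\alpha'<\alpha$ are in $S$, then $J_{\alpha'}\subseteq\alpha$, and there is an order isomorphism $\sigma\colon J_\alpha\to J_{\alpha'}$. For each $i\in R\cup\{0\}$, it carries $r_\alpha(i)$, together with the decided values of $\chi_i$, to the corresponding data of $r_{\alpha'}$.
\end{itemize}
In particular, the numbers $N_i$ $(i\in R\cup\{0\})$ do not depend on $\alpha$, $\sigma$ fixes $J$ pointwise, and $\sigma(\alpha)=\alpha'$. We extend $\sigma$ by the identity outside $J_\alpha$. It then acts linearly on $F$, and on the formal combinations in $V$, through the indices. The data of $r_\alpha$ will carry the superscript $\alpha$.

\begin{lemma}\label{amalgam}
Let $(r_\alpha\mid\alpha\in S)$ be uniform, let $\alpha'\in S$, and let $r^*\leq r_{\alpha'}$ be explicit, with data marked by $*$. Let $\alpha\in S$ be such that $J^*\subseteq\alpha$ and the supports of $r^*$ and $r_\alpha$ meet exactly in $R\cup\{0\}$. (All large $\alpha\in S$ qualify.) Let $z\in\fin\cap W_{N_0}$ have all entries supported in $J^*$, and assume that $(A_i^*)_\ell(z)=0$ for all $i\in R$ and $\ell<N_i^*$. Then a common extension of $r^*$ and $r_\alpha$ forces that
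\begin{enumerate}
\item $u_\alpha-u_{\alpha'}-z\in W_{N_0^*}$, and
\item $\varphi_i(x)(\ell)=\varphi_i(\sigma x)(\ell)$ for all $i\in R$, $x\in X_i^\alpha$ and $N_i\leq\ell<N_i^*$.
\end{enumerate}
Moreover, let $i_0\in R$, $N_0\leq\ell_0<N_{i_0}^*$ and $\xi<\alpha$. Let $g$ be a functional on $W$ depending only on the coordinates $x(k)_\beta$ with $\beta\in J_\alpha\setminus J$ and $k<N_0$. Assume that $d_{i_0}^\alpha[x]>\xi$ for each $x\in X_{i_0}^\alpha$ with $g(x)\neq0$. Then the instance $(i_0,\ell_0)$ of {\rm(ii)} can be replaced by
\[\varphi_{i_0}(x)(\ell_0)=\varphi_{i_0}(\sigma x)(\ell_0)+g(x)e_\xi.\]
\end{lemma}

\begin{proof}
We have $J^*\cap J_\alpha=J$. On the indices from $J$, the functions $r_\alpha(0)$, $A_i^\alpha$ and $d_i^\alpha$ $(i\in R)$ take values that involve only ordinals from $J_\alpha\cap\alpha=J$. So they agree there with the functions of $r_{\alpha'}$, and hence with those of $r^*$. This allows us to define $r$ as follows.

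Let $r(0)$ extend $r^*(0)\cup r_\alpha(0)$. For $\gamma\in J_\alpha\setminus J$ and $N_0\leq k<N_0^*$, put
\[r(0)(\gamma,k)=\begin{cases}r^*(0)(\alpha',k)+z(k)&\text{if }\gamma=\alpha,\\ r^*(0)(\sigma\gamma,k)&\text{otherwise.}\end{cases}\]
These values lie in $F_\alpha$. Since $u_\alpha(k)$ is supported in $J$ for $k<N_0$, we obtain (i). Further, if $x\in X_i^\alpha$ and $c$ is the coefficient of $u_\alpha$ in $x$, then $r(0)$ forces
\begin{equation}\label{copy}
\sigma(x(k))=(\sigma x)(k)+c\,z(k)\qquad\text{for all }k<N_0^*.
\end{equation}

For $i\in R$, let $r(i)=(J^*\cup J_\alpha,\,N_i^*,\,A_i,\,X_i^*\cup X_i^\alpha,\,d_i^*\cup d_i^\alpha)$. Here $A_i$ extends $A_i^*\cup A_i^\alpha$, and
\[A_i(\beta,k,\ell)=A_i^*(\sigma\beta,k,\ell)\qquad\text{for }\beta\in J_\alpha\setminus J,\ N_i\leq\ell<N_i^*,\ k\leq\ell.\]
These entries lie in $F_{\beta+1}$, because $\sigma\beta\leq\beta$. At any other coordinate, at most one of $r^*$ and $r_\alpha$ is non-trivial, and we copy it.

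We check by induction on $i$ that $r{\restriction}i$ extends both $r^*{\restriction}i$ and $r_\alpha{\restriction}i$. The only non-trivial point is \eqref{promise} for $r(i)\leq r_\alpha(i)$, where $i\in R$. Let $x\in X_i^\alpha$ and $N_i\leq\ell<N_i^*$. By \eqref{copy} and the assumption on $z$,
\[(A_i)_\ell(x)=(A_i^*)_\ell(\sigma x)+c\,(A_i^*)_\ell(z)=(A_i^*)_\ell(\sigma x).\]
This gives (ii). Since $r^*\leq r_{\alpha'}$, the vector on the right lies in $F_\varepsilon$, where $\varepsilon=d_i^{\alpha'}[\sigma x]\leq d_i^\alpha[x]$. So \eqref{promise} holds.

For the moreover clause, add $g(v_{\beta,k})e_\xi$ to $A_{i_0}(\beta,k,\ell_0)$ for all $\beta\in J_\alpha\setminus J$ and $k<N_0$. This is allowed, since $\xi<\alpha\leq\beta$. It adds $g(x)e_\xi$ to $(A_{i_0})_{\ell_0}(x)$, so \eqref{promise} is preserved by the assumption on $g$.
\end{proof}

\subsection{Sequences of functionals}

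We first show that each sequence as in (T) is controlled by finitely many of the maps $\varphi_i$.

\begin{lemma}\label{factor}
In the final model, let $(f_m)$ satisfy the hypothesis of {\rm(T)}. Then there are a finite set $R\subseteq\omega_2\setminus\{0\}$, numbers $t,m_0<\omega$, and continuous functionals $\lambda_{m,i}$ on $W_t$ such that
\begin{equation}\label{sum}
f_m(y)=\sum_{i\in R}\lambda_{m,i}(\varphi_i(y))\qquad\text{for all }y\in V_t\text{ and }m\geq m_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ force the hypothesis. For each $\alpha>0$, choose $m_\alpha$ and an explicit $r_\alpha\leq r$, with $\alpha\in J_\alpha$, which forces $f_m(u_\alpha)=0$ for all $m\geq m_\alpha$. Pass to a uniform family on which $m_\alpha$ has a constant value $m_0$. Let $R$ be given by its root, put $t=N_0$, and fix $\alpha'\in S$. We claim that $r_{\alpha'}$ forces the following:
\begin{itemize}
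\item[$(*)$] if $m\geq m_0$, $f_m(V_L)=0$, $y\in V_t$, and $\varphi_i(y)\in W_L$ for all $i\in R$, then $f_m(y)=0$.
\end{itemize}

Otherwise, some explicit $r^*\leq r_{\alpha'}$ forces that specific $m$, $L$ and $y$ violate $(*)$. Then $L>t$. Changing $y$ by an element of $V_L$, we can assume that $y\in\fin$. We can also assume that the entries of $y$ are supported in $J^*$, and that $N_i^*\geq L$ for all $i\in R\cup\{0\}$. So $(A_i^*)_\ell(y)=0$ for $i\in R$ and $\ell<L$. Using $(\dagger)$, add to $J^*$ a new ordinal $\beta$ with
\[A_i^*(\beta,L,\ell)=-(A_i^*)_\ell(y)\qquad(i\in R,\ L\leq\ell<N_i^*).\]
Then $z=y+v_{\beta,L}$ satisfies the assumptions of Lemma \ref{amalgam}. The resulting condition forces $u_\alpha-u_{\alpha'}-y\in V_L$. So it forces $f_m(y)=f_m(u_\alpha)-f_m(u_{\alpha'})=0$, a contradiction. This proves the claim.

By $(\dagger)$ and density, for each $\ell<\omega$ and each $(a_i)\in F^R$, there is $\beta$ with $\varphi_i(v_{\beta,\ell})(\ell)=a_i$ for all $i\in R$. By induction on $L\geq t$, it follows that $(\varphi_i)_{i\in R}$ maps $V_t$ onto $(W_t/W_L)^R$. If $f_m(V_L)=0$, then $(*)$ says that $f_m{\restriction}V_t$ factors through this surjection. This gives \eqref{sum}. We have shown that the conclusion of the lemma is forced densely below $r$.
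\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Only (T) remains to be verified. Suppose that it fails for $(f_m)$ in the final model, and apply Lemma \ref{factor}. Then there is $i\in R$ such that the functionals $\lambda_{m,i}$ $(m\geq m_0)$ do not vanish on a common $W_{t'}$. Let $i_0$ be the least such $i$. After increasing $t$, the terms with $i<i_0$ disappear from \eqref{sum}. So we can assume that $i_0=\min R$. By continuity, there is $\delta<\omega_1$ such that
\begin{equation}\label{bad}
\lambda_{m,i_0}(v_{\xi,\ell})\neq0\ \text{ for some }\xi<\delta,\text{ with }m\text{ and }\ell\text{ both arbitrarily large.}
\end{equation}
Let $r$ be an explicit condition which forces all this for specific $R$, $t$, $m_0$ and $\delta$, and whose support contains $R$. Increasing $\delta$ and $t$, we can assume that $J(r)\subseteq\delta$ and that $t$ exceeds all the numbers $N_i$ of $r$.

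\smallskip
\emph{Step 1: the conditions $r_\alpha$.} Let $\delta<\alpha<\omega_1$. Let $V^\alpha$ be the countable space spanned by the $v_{\beta,k}$ with $\beta<\alpha$ and the $u_\gamma$ with $\gamma\leq\alpha$. By ccc, there is a countable ordinal $\rho\geq\alpha$ such that $\chi_{i_0}(V^\alpha)\subseteq F_\rho$ is forced. Since $\chi_{i_0}$ is large, we can extend $r{\restriction}i_0$ so as to force, for specific $y_\alpha$ and $\nu_\alpha\geq\rho$, that $y_\alpha\in V_t$ and $\nu_\alpha\in\supp\chi_{i_0}(y_\alpha)$.

Next, go through the elements $i\in R$ in increasing order. For each of them, extend the part of the condition below $i$ to decide $\chi_i(y_\alpha)$. At this point, the $i$-th coordinate is still $r(i)$. Add $y_\alpha$ to $X_i$, and put $d_i(\nu)=\min(\nu,\delta)$ for those $\nu\in\supp\chi_i(y_\alpha)$ at which $d_i$ was undefined. As $y_\alpha\in V_t$, this is a legitimate extension of $r(i)$, and $d_i[y_\alpha]\leq\delta$. The resulting condition has $d_{i_0}(\nu_\alpha)=\delta$, and it forces
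\begin{equation}\label{old}
\varphi_i(y_\alpha)\in F_\delta^\omega\qquad\text{for all }i\in R.
\end{equation}
Indeed, the entries below $t$ are zero, and the others are governed by \eqref{promise}.

Now extend to an explicit condition $r_\alpha$, with $\alpha\in J_\alpha$, which forces $f_m(y_\alpha)=0$ for all $m\geq m_\alpha$, where $m_\alpha\geq m_0$ is a specific number. Finally, we extend $r_\alpha(0)$ once more. Choose $K\geq N_0$ such that no $v_{\beta,k}$ with $k\geq K$ occurs in the elements of $X_{i_0}^\alpha$. For $\gamma\in J_\alpha$ with $\gamma>\alpha$, choose pairwise different numbers $k_\gamma\geq K$, and put $r_\alpha(0)(\gamma,k_\gamma)=e_\alpha$. Increase $N_0$ beyond $K$ and all the $k_\gamma$, filling in zeros elsewhere.

After this, each $x\in\langle X_{i_0}^\alpha\rangle$ with $x(k)\in F_\alpha$ for all $k<N_0$ belongs to $V^\alpha$. For such $x$, we have $\chi_{i_0}(x)_{\nu_\alpha}=0$. Hence there is a functional $g_\alpha$ on $W$, depending only on the coordinates $x(k)_\beta$ with $\beta\in J_\alpha\setminus\alpha$ and $k<N_0$, such that
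\[g_\alpha(x)=\chi_{i_0}(x)_{\nu_\alpha}\big/\chi_{i_0}(y_\alpha)_{\nu_\alpha}\qquad\text{for all }x\in\langle X_{i_0}^\alpha\rangle.\]
Thus $g_\alpha(y_\alpha)=1$, and $d_{i_0}^\alpha[x]\geq\delta$ whenever $x\in X_{i_0}^\alpha$ and $g_\alpha(x)\neq0$.

\smallskip
\emph{Step 2: the contradiction.} Pass to a uniform family $(r_\alpha\mid\alpha\in S)$ such that $m_\alpha$ is constant and the isomorphisms $\sigma$ carry $y_\alpha$ to $y_{\alpha'}$. The root of its supports contains $R$. Fix $\alpha'\in S$. By \eqref{bad}, there are an explicit $r^*\leq r_{\alpha'}$, numbers $m\geq m_{\alpha'}$ and $L>\ell_0\geq\max(N_0,t)$, and $\xi<\delta$ such that $r^*$ forces
\[\lambda_{m,i_0}(v_{\xi,\ell_0})\neq0\quad\text{and}\quad\lambda_{m,i}(W_L)=0\ \text{ for all }i\in R.\]
We can assume that $N_i^*\geq L$ for all $i\in R$. Take $\alpha\in S$ large, and apply the moreover clause of Lemma \ref{amalgam} with $z=0$ and $g=g_\alpha$. We work below the resulting condition, and put $y=y_\alpha-y_{\alpha'}\in V_t$.

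Let $i\in R$. For $\ell<N_i$, the vector $\varphi_i(y_\alpha)(\ell)$ is decided by $r_\alpha$. By \eqref{old}, it is supported in $J_\alpha\cap\delta\subseteq J$. So it is fixed by $\sigma$, and hence equals $\varphi_i(y_{\alpha'})(\ell)$. The entries with $N_i\leq\ell<L$ are given by Lemma \ref{amalgam}. Altogether,
\[\varphi_{i_0}(y)-v_{\xi,\ell_0}\in W_L,\qquad\varphi_i(y)\in W_L\ \text{ for all }i\in R\setminus\{i_0\}.\]
By \eqref{sum}, $f_m(y)=\lambda_{m,i_0}(v_{\xi,\ell_0})\neq0$. However, $f_m(y_\alpha)=f_m(y_{\alpha'})=0$, a contradiction.
\end{proof}

\begin{remark}\label{last}
As in the proof of Theorem \ref{positive}, the group $G$ of Section \ref{example} is the union of an ascending sequence of pure subgroups with divisible quotients of rank $\aleph_1$. The socle of each of them is the kernel of a large map. So they are all $p^{\omega+1}$-projective by (S) and Lemma \ref{split}, although $G$ is not $p^{\omega+n}$-projective for any $n$. Thus, in our model, $\mathfrak b=\aleph_1$, and for each $n\geq1$, the bound $|G|<\mathfrak b$ in Lemma \ref{union} cannot be replaced by $|G|\leq\mathfrak b$. The same applies to the bound in Theorem \ref{positive}.
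\end{remark}

\end{document}
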